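# Spectral holes from strongly driven doublets in random dipolar magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilute LiHo$_x$Y$_{1-x}$F$_4$ responds to a strong, slow magnetic pump with a very narrow Fano line in its probe susceptibility. The existing theory traces this line to quantum corrections to the Ising approximation, acting through weakly driven $\Lambda$-schemes in resonance with the pump. It relies on a rotating wave approximation and reaches twelve spins. Here we show that the same corrections produce a narrow line without any resonance, and we calculate it exactly. For a weakly damped, nondegenerate cluster of any size and at any pump amplitude, the line is centered at the pump frequency. For a slow pump and a single thermal relaxation rate, its strength is at most $4/\pi^2$ of the Curie susceptibility, and this bound is sharp. We then take the thermodynamic limit of the dipolar Ising magnet that surrounds a tunneling doublet, to first order in the inverse temperature, and prove that the line survives. We find it in closed form for any pump amplitude if the surrounding spins are frozen, and to leading order in the pump if they flip. Their flips turn the line from a peak into a hole and reverse its asymmetry. We discuss a parameter-free test by four-wave mixing and the observations that remain unexplained.

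## I. Introduction

Randomly placed Ising dipoles combine long-range interactions, frustration and weak quantum tunneling. In LiHo$_x$Y$_{1-x}$F$_4$ all three are well characterized microscopically, yet the low-temperature dynamics at $x<0.05$ has been debated for decades [1,2].

Some of the most striking observations come from pump-probe experiments. A pump of a few hundred hertz and a fraction of an oersted burns a Fano-shaped hole into the susceptibility of a thermally isolated crystal [3–5]. The hole is a few millihertz wide and lies at the pump frequency. Its asymmetry changes sign with the pump amplitude and with a transverse field [5], and it is accompanied by four-wave mixing [6].

Buchhold, Tang, Silevitch, Rosenbaum and Refael [7] showed that corrections to the Ising approximation split the levels of Ho clusters into narrow doublets. They explained the hole by interference in $\Lambda$-schemes, which consist of one doublet and a third level. This remains the working interpretation [6], but it leaves three points open. Each scheme must be tuned to both the pump frequency and the detuning. The large matrix element inside each doublet is left out of the response. Finally, the thermodynamic limit is inferred from the diagonalization of twelve spins.

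In this work we keep all matrix elements and make no rotating wave approximation. Pump and probe together form one tone whose amplitude beats slowly. The beat changes the populations of the driven levels, which follow with a delay and scatter the pump back to the probe frequency. This gives an exact line shape for clusters of any size, and a sharp bound on its strength. It applies to the nearest-neighbor dimers of Ref. [7], whose level spacings lie orders of magnitude above the pump frequency.

We then embed a doublet in an infinite random magnet of flipping Ising spins. We derive its slow dynamics after the thermodynamic limit has been taken, and show that the dipolar noise is self-averaging. The remaining problem reduces to Bessel's equation and yields our main result, Eq. (21).

Several ingredients have precedents. Holes from population oscillations are known in resonant optics [8]. Nonlinear single-tone response of slowly driven tunneling systems has been studied in glasses [9], and Floquet rate equations are standard [10]. Lorentzian spectral diffusion goes back to Klauder and Anderson [11], and Burin and Maksymov treated its effect on resonant absorption [12]. To our knowledge, the bound (9), the controlled thermodynamic limit and the line shape (21) are new.

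## II. Model

In this section we specify the driven cluster and its dissipation. We set $\hbar=k_B=1$ and $\beta=1/T$.

### A. Clusters and doublets

A cluster in a longitudinal field is described by $H(h)=H_0-hM$. Here $H_0$ is any Hamiltonian on a finite-dimensional space, for instance the crystal field, dipolar and hyperfine terms of $n$ Ho ions. The operator $M$ is their dimensionless moment, so that $h$ is an energy. We write the two-tone field as

$$
h_d\cos\omega_dt+h_p\cos\omega_pt=a\cos\theta,\qquad ae^{-i\phi}=h_d+h_pe^{-i\delta t}, \tag{1}
$$

with $\theta=\omega_dt+\phi$, $\delta=\omega_p-\omega_d$ and $h_p<h_d$. Brackets $\langle\cdot\rangle$ denote the average over $\theta$ at fixed $a$.

The simplest cluster is a doublet formed by two reversed Ising configurations [5,7],

$$
H=-\epsilon\,\sigma^x-(\xi+h)\,\sigma^z . \tag{2}
$$

The splitting $2\epsilon$ is a quantum correction, and $\xi$ is the bias from other moments. For nearest-neighbor dimers, Ref. [7] finds splittings of $10^{-4}$ to $10^{-3}$ times the dipolar scale of $0.5$ K. We therefore take $\epsilon\approx0.05$–$0.5$ mK.

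A pump of $0.3$ Oe at $202$ Hz gives $h_d\approx0.28$ mK and $\omega_d\approx10$ nK for such a dimer. The drive is thus strong, $h_d\sim\epsilon$, but adiabatic, since $\omega_dh_d/\epsilon^2$ is at most about $10^{-3}$. The argument of Ref. [7] that strongly driven transitions freeze out assumes $\epsilon\ll\omega_d$ and does not cover this case.

### B. Dissipation

We use the master equation

$$
\dot\rho=-i[H(h),\rho]+\mathcal D_h\rho,\qquad
\mathcal D_h\rho=\gamma(\varrho_h\operatorname{Tr}\rho-\rho)+\gamma\,\mathcal D^{(1)}_h\rho . \tag{3}
$$

The state $\varrho_h$ and the Lindblad generator $\mathcal D^{(1)}_h$ are arbitrary smooth functions of $h$. The *thermal model* is the case in which $\mathcal D^{(1)}_h=0$ and $\varrho_h$ is the Gibbs state of $H(h)$. Millihertz rates correspond to $\gamma/\omega_d\sim10^{-6}$.

The thermal imbalance of the rates must be kept. With the equal upward and downward rates of Ref. [7], the maximally mixed state is stationary under any drive. The population factor $3\rho_{22}-1$ in the $\Lambda$-scheme response derived there then vanishes. All susceptibilities below include their population factors.

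## III. Hole burning in driven clusters

We first reduce Eq. (3) to a rate equation, and then extract the line shape and its strength.

### A. Slow dynamics of the populations

We consider two limits, both at fixed $\delta/\gamma$. Each defines projectors $\Pi_\alpha(\theta,a)$ and levels $\lambda_\alpha(a)$.

- **(F) Fixed pump frequency and $\gamma\to0$.** The $\lambda_\alpha$ are the quasienergies of $H(a\cos\theta)$, and the $\Pi_\alpha$ are the periodic Floquet projectors. The $\lambda_\alpha$ must be distinct modulo $\omega_d$ for $|a-h_d|\le h_p$.
- **(S) Slow pump, $\omega_d\to0$ with $\gamma\propto\omega_d^{\nu}$ for a fixed $\nu>1$.** The $\Pi_\alpha$ project onto the instantaneous levels $E_\alpha(a\cos\theta)$, and $\lambda_\alpha=\langle E_\alpha\rangle$. The $E_\alpha(h)$ must be distinct for $|h|\le h_d+h_p$.

Limit (F) excludes quasienergy differences of order $\delta$, which is the tuning required for a $\Lambda$-resonance. Limit (S) needs no condition on quasienergies.

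In Appendix A we prove that, after transients,

$$
\rho=\sum_\alpha p_\alpha\Pi_\alpha,\qquad \dot p=R(a)\,p,\qquad R_{\alpha\alpha'}=\langle\operatorname{Tr}\Pi_\alpha\mathcal D_{a\cos\theta}\Pi_{\alpha'}\rangle . \tag{4}
$$

The error in trace norm is $O(\gamma)$ in (F) and $O(\omega_d+\gamma/\omega_d)$ in (S). The constants depend on the gaps of the cluster. On vectors with zero sum, $R$ equals $-\gamma$ plus a rate matrix. Hence $R$ has a unique stationary distribution $p^0(a)$, and its other eigenvalues have real part at most $-\gamma$.

### B. Probe susceptibility and line shape

The first harmonic of the moment $m_\alpha=\operatorname{Tr}M\Pi_\alpha$ is $u_\alpha\cos\theta$, where the Hellmann–Feynman theorem gives

$$
u_\alpha=2\langle m_\alpha\cos\theta\rangle=-2\,\partial_a\lambda_\alpha . \tag{5}
$$

There is no sine component, because $a\,m_\alpha\sin\theta=\partial_\theta\operatorname{Tr}H\Pi_\alpha$ has zero average. The magnetization near the pump frequency is therefore $\operatorname{Re}[(u\cdot p)\,e^{-i\phi}e^{-i\omega_dt}]$.

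We now expand in $h_p$. Equation (1) gives $a=h_d+h_p\cos\delta t$ and $\phi=(h_p/h_d)\sin\delta t$. Equation (4) gives

$$
p=p^0+h_p\operatorname{Re}\big[e^{-i\delta t}(-i\delta-R)^{-1}(\partial_aR)\,p^0\big].
$$

Writing the response at the probe frequency as $\operatorname{Re}[\chi h_pe^{-i\omega_pt}]$, we obtain

$$
\chi(\delta)=\tfrac12\big(\chi_d+p^0\!\cdot\partial_au\big)+\chi_h(\delta),\qquad
\chi_h(\delta)=\tfrac12\,u\cdot(-i\delta-R)^{-1}(\partial_aR)\,p^0 . \tag{6}
$$

All quantities are evaluated at $a=h_d$, and $\chi_d=u\cdot p^0/h_d$ is the susceptibility seen by the pump.

The term $\chi_h$ is the narrow line. It varies on the scale of the relaxation rates and obeys $\chi_h(-\delta)=\chi_h(\delta)^*$. It is thus centered at the pump frequency for every cluster, and no disorder average can displace it. A perfect Ising cluster has $[H_0,M]=0$ and moments $m_\alpha$ that do not depend on $\theta$, so $u=0$. The line is entirely due to quantum corrections.

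### C. Strength of the line

For the thermal model in limit (S), $p^0_\alpha=\langle\varrho_\alpha(a\cos\theta)\rangle$, where $\varrho_\alpha(h)$ are the Boltzmann weights. Equation (6) becomes

$$
\chi_h=\frac{A\gamma}{\gamma-i\delta},\qquad
\operatorname{Im}\chi_h=\frac A2\left[\frac{(\delta+\gamma)^2}{\delta^2+\gamma^2}-1\right], \tag{7}
$$

with $A=\frac12u\cdot\partial_ap^0$. The absorption is a Fano profile with $q=1$.

Let $\zeta=\beta\|M\|h_d$, which is about $2\times10^{-3}$ for the dimer above at $150$ mK. We use $\partial_h\varrho_\alpha=\beta\varrho_\alpha(m_\alpha-\sum_{\alpha'}\varrho_{\alpha'}m_{\alpha'})$ and $\varrho_\alpha(h)=\varrho_\alpha(0)[1+O(\zeta)]$. This gives

$$
A=\frac\beta4\operatorname{Var}(u)+O(\zeta\beta\|M\|^2), \tag{8}
$$

where the variance is taken with the zero-field Boltzmann weights.

The Cauchy–Schwarz inequality gives $u_\alpha^2/4\le\langle|\cos\theta|\rangle\langle|\cos\theta|\,m_\alpha^2\rangle$. Furthermore, $m_\alpha^2\le\operatorname{Tr}\Pi_\alpha M^2$, and the weighted sum of these traces is $\operatorname{Tr}\varrho_0M^2+O(\zeta\|M\|^2)$. Since $\langle|\cos\theta|\rangle=2/\pi$, we find, up to the error in Eq. (8),

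$$
0\le A\le\frac4{\pi^2}\,\chi_C,\qquad \chi_C=\beta\operatorname{Tr}\varrho_0M^2 . \tag{9}
$$

The constant is sharp. Let $H_0=H_{\rm Ising}+gH_1$ be time-reversal invariant and satisfy (S) for $g\ne0$. Suppose that Ising levels with different moments do not cross for $0<|h|\le h_d$. Time reversal makes each $E_\alpha(h)$ even in $h$. As $g\to0$, we therefore have $m_\alpha(h)\to m^I_\alpha\operatorname{sgn}h$, where the $m^I_\alpha$ are the Ising moments. Thus $u_\alpha\to4m^I_\alpha/\pi$, which saturates Eq. (9). As long as the pump remains adiabatic, the limit is independent of the cluster's size and of the form of $H_1$.

For the doublet (2) at high temperature, $A=\beta(\partial_a\langle E\rangle)^2$ with $E=\sqrt{\epsilon^2+(\xi+h)^2}$. At $\xi=0$ this is at least $\beta h_d^2/[4(\epsilon^2+h_d^2)]$. An unbiased dimer with the parameters of Sec. II therefore carries a line of between about $6\%$ and $41\%$ of its Curie susceptibility.

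## IV. Hole burning in the infinite magnet

In a crystal, the other moments bias the doublet and change that bias whenever they flip. In this section we include both effects in the thermodynamic limit.

### A. A doublet among flipping Ising spins

Each site $j$ outside the doublet carries $\eta_j=\pm1$ if it is occupied, which happens with probability $x\le\frac12$, and $\eta_j=0$ otherwise. We add the mutual Ising interactions and Zeeman energies of these spins to Eq. (2), and set $\xi=\sum_jV_j\eta_j$.

At large distance, $V_j\simeq V_0(1-3\cos^2\vartheta_j)/r_j^3$. Counting sites of density $n_s$ gives

$$
\#\{j:|V_j|>y\}\simeq\frac{2W}{\pi xy}\quad(y\to0),\qquad W=\frac{8\pi^2}{9\sqrt3}\,x\,n_s|V_0| . \tag{10}
$$

In particular $\sum_jV_j^2<\infty$. An overline denotes the average over occupancies and over independent, uniformly random spins. The density of $\xi$ at zero is denoted by $P_0$. For $x\ll1$ it is approximately $1/(\pi W)$.

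The doublet relaxes at rate $\gamma$ and every other spin at rate $\gamma_b$. We use the heat-bath generator [13], $\mathcal D=\gamma(\mathcal R_0-1)+\gamma_b\sum_j(\mathcal R_j-1)$, with

$$
\mathcal R_j\rho=\varrho^{1/2}(\operatorname{Tr}_j\varrho)^{-1/2}(\operatorname{Tr}_j\rho)(\operatorname{Tr}_j\varrho)^{-1/2}\varrho^{1/2}.
$$

Here $\varrho$ is the instantaneous Gibbs state of the whole sample, and the label $0$ refers to the doublet. We only use that $\mathcal D\varrho=0$, and that $\mathcal R_j$ randomizes spin $j$ at $\beta=0$.

Expanding $\mathcal D\varrho=0$ shows that the terms of first order in $\beta$ obey $\dot\rho^{(1)}=-i[H,\rho^{(1)}]+\mathcal D_{\beta=0}(\rho^{(1)}-\varrho^{(1)})$. We write $\rho\propto1+\beta[y(\eta,t)+\mathbf Y(\eta,t)\cdot\boldsymbol\sigma]$. The scalar $y$ obeys a closed equation and responds linearly to $h$, so it contributes no line. The vector obeys

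$$
\dot{\mathbf Y}=-2\mathbf B\times\mathbf Y-(\gamma+\mathcal K)(\mathbf Y-\mathbf B),\qquad
\mathcal K=\frac{\gamma_b}2\sum_j(1-F_j), \tag{11}
$$

where $\mathbf B=(\epsilon,0,\xi+h)$ and $F_j$ reverses $\eta_j$. The magnetization of the doublet is $\beta\overline{Y^z}$.

Equation (11) has a thermodynamic limit. Its solution is an average, over spin histories, of the source $(\gamma+\mathcal K)\mathbf B=\gamma\mathbf B+\gamma_b\xi\hat{\mathbf z}$, rotated by the precession and damped at rate $\gamma$. Replacing $\xi$ by its sum $\xi_N$ over $N$ sites changes the rotation by at most $2\int|\xi-\xi_N|\,dt$. All moments of $\xi-\xi_N$ tend to zero, so $\mathbf Y$ converges in mean square. From now on $N=\infty$.

### B. Driving the infinite system

We take limit (S) with $\gamma_b/\gamma$ fixed. Let $E=|\mathbf B|$ and $\mathbf n=\mathbf B/E$, and let $E_0$ be $E$ at $h=0$. Appendix B proves that $\mathbf Y-(E_0+f)\mathbf n\to0$ in time-averaged mean square, where

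$$
\dot f=-\mathcal A(a)f+s(a),\qquad \mathcal Af=\gamma f+\langle\mathbf n\cdot\mathcal K(\mathbf nf)\rangle, \tag{12}
$$

$$
s=\gamma\langle E-E_0\rangle+\langle\mathbf n\cdot\mathcal K\mathbf w\rangle,\qquad \mathbf w=(E-E_0)\mathbf n-h\hat{\mathbf z}. \tag{13}
$$

The operator $\mathcal A$ is self-adjoint and $\mathcal A\ge\gamma$. The steps leading to Eq. (6) now give

$$
\chi_h=\frac\beta2\,\overline{u\,(\mathcal A-i\delta)^{-1}\big[\partial_as-(\partial_a\mathcal A)\mathcal A^{-1}s\big]},\qquad u=2\partial_a\langle E\rangle . \tag{14}
$$

This holds at any pump amplitude and any $\epsilon>0$.

Since $\epsilon\ll W$, the relevant flips are those of distant spins with $|V_j|\sim\epsilon$. There are of order $W/\epsilon$ of them, and they set the rate

$$
\Gamma=\gamma_bW/\epsilon .
$$

We introduce $v=\xi/\epsilon$, $\tilde a=a/\epsilon$, $\tilde\gamma=\gamma/\Gamma$ and $\tilde\delta=\delta/\Gamma$. Appendix C proves that, as $\epsilon/W\to0$ at fixed $x$, $\tilde a$, $\tilde\gamma>0$ and $\tilde\delta$, Eq. (14) may be evaluated with the replacements

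$$
\mathcal K\to\Gamma\,|\partial_v|,\qquad \overline{(\cdots)}\to P_0\,\epsilon\int dv\,(\cdots). \tag{15}
$$

The operator $|\partial_v|$ multiplies Fourier components by $|k|$. Thus $\chi_h/(\beta P_0\epsilon)$ tends to a universal function of $\tilde a$, $\tilde\gamma$ and $\tilde\delta$.

### C. Frozen background

For $\gamma_b=0$, Eq. (14) has the form (7) with $A=\beta\,\overline{(\partial_a\langle E\rangle)^2}$. For $\epsilon,h_d\ll W$ the average becomes $P_0\int d\xi$.

The Fourier transform of $\partial_\xi^2E_0=\epsilon^2/E_0^3$ is $2\epsilon|k|K_1(\epsilon|k|)$, and $\langle\cos\theta\,e^{ika\cos\theta}\rangle=iJ_1(ka)$. Parseval's theorem then gives

$$
A=\frac{4\beta P_0\epsilon}{\pi}\int_0^\infty dy\,K_1(y)^2\,J_1(yh_d/\epsilon)^2\le\frac{16}{3\pi^2}\,\beta P_0h_d . \tag{16}
$$

The bound follows from $yK_1(y)\le1$ and $\int_0^\infty J_1(y)^2y^{-2}dy=4/(3\pi)$ [14]. It is reached for $h_d\gg\epsilon$, where the line grows linearly with the pump and no longer depends on the splitting. For $h_d\ll\epsilon$, the integral $\int_0^\infty y^2K_1(y)^2dy=3\pi^2/32$ gives $A=3\pi\beta P_0h_d^2/(32\epsilon)$.

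### D. Flipping background

We now solve the problem for arbitrary $\tilde\gamma$ and $\tilde\delta$, to leading order in $\tilde a$. Energies are in units of $\epsilon$ and rates in units of $\Gamma$. We define

$$
\mathcal E=\sqrt{1+v^2},\qquad \mathbf n=(1,0,v)/\mathcal E,\qquad Lf=\mathbf n\cdot|\partial_v|(\mathbf nf),
$$

together with $z=\tilde\gamma-i\tilde\delta$ and $(f,g)=\int fg\,dv$. Primes denote derivatives in $v$.

The function $(1-iv)^{-m}$ contains only positive frequencies, so $|\partial_v|(1-iv)^{-m}=m(1-iv)^{-m-1}$. The real and imaginary parts of this identity for $m=1,2$ yield

$$
L\mathcal E^{-1}=\mathcal E^{-3},\qquad
L\mathcal E^{-3}=3\mathcal E^{-5}-\tfrac32\mathcal E^{-3},\qquad
\psi\equiv\mathbf n\cdot|\partial_v|(\mathcal E'\mathbf n-\hat{\mathbf z})=v\,\mathcal E^{-3}. \tag{17}
$$

In Eq. (13) we expand $\mathbf w=h(\mathcal E'\mathbf n-\hat{\mathbf z})+h^2(\mathcal E'\mathbf n'+\frac12\mathcal E''\mathbf n)+\dots$, and the prefactor as $\mathbf n+h\mathbf n'+\dots$. With $\mathcal E''=\mathcal E^{-3}$, this gives

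$$
s=\frac{\tilde a^2}2\Big(\frac{\tilde\gamma}2\mathcal E''+\psi'-\frac12L\mathcal E''\Big)+O(\tilde a^4)=\frac{\tilde a^2}4(L+\tilde\gamma-1)\,\mathcal E^{-3}+O(\tilde a^4).
$$

Moreover $u=\tilde a\,\mathcal E^{-3}+O(\tilde a^3)$, and $(\partial_a\mathcal A)\mathcal A^{-1}s=O(\tilde a^3)$. Since $L+\tilde\gamma-1=(L+z)-(1-i\tilde\delta)$ and $(\mathcal E^{-3},\mathcal E^{-3})=3\pi/8$, we obtain

$$
\frac{\chi_h}{\beta P_0\epsilon}=\frac{\pi\tilde a^2}4\Big[\frac38-(1-i\tilde\delta)\,G(z)\Big],\qquad
G(z)=\frac1\pi\big(\mathcal E^{-3},(L+z)^{-1}\mathcal E^{-3}\big). \tag{18}
$$

To find $G$, we solve $(L+z)f=\mathcal E^{-1}$. The substitution $f=\mathcal Eg$ removes the square roots and leaves $|\partial_v|g+v|\partial_v|(vg)+z(1+v^2)g=1$. In Fourier space this reads

$$
(|k|+z)\,\hat g-\partial_k\big[(|k|+z)\,\partial_k\hat g\big]=2\pi\delta(k). \tag{19}
$$

For $k\neq0$ this is the modified Bessel equation of order zero in the variable $|k|+z$. The decaying solution with the correct jump at $k=0$ is

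$$
\hat g=\frac{\pi K_0(|k|+z)}{zK_1(z)} .
$$

Both $\hat g$ and $\partial_k\hat g$ decay exponentially, so $f$ lies in the domain of $L$. It is the unique solution for $\operatorname{Re}z>0$, and $(\mathcal E^{-1},f)=\hat g(0)$.

Finally, we use $\mathcal E^{-3}=L\mathcal E^{-1}$ and $L^2(L+z)^{-1}=L-z+z^2(L+z)^{-1}$. With $(\mathcal E^{-1},\mathcal E^{-3})=\pi/2$ and $(\mathcal E^{-1},\mathcal E^{-1})=\pi$, we find

$$
G(z)=\frac12-z+z\,\frac{K_0(z)}{K_1(z)} . \tag{20}
$$

The line in the infinite magnet is therefore

$$
\boxed{\;\chi_h(\delta)=\frac{\pi\beta P_0h_d^2}{4\epsilon}\left[\frac38-\Big(1-\frac{i\delta}\Gamma\Big)\Big(\frac12-z+z\frac{K_0(z)}{K_1(z)}\Big)\right],\qquad z=\frac{\gamma-i\delta}\Gamma\;} \tag{21}
$$

up to terms of order $h_d^4$.

For $\Gamma\ll\gamma$ we have $G\simeq3/(8z)$. Equation (21) then reproduces the weak-pump limit of Eq. (16), which was derived by a different route.

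For $\Gamma\gg\gamma$ the bracket at $\delta=0$ equals $-\frac18$. The peak in $\operatorname{Re}\chi$ has become a hole, with one third of the magnitude and a width of order $\Gamma$. Table I collects the limits.

By Eq. (18), $G$ decreases strictly from $\frac12$ to $0$ on the positive axis. The center of the line thus changes sign exactly once, at $G(\tilde\gamma)=\frac38$. The tabulated values $K_0(0.2)=1.753$ and $K_1(0.2)=4.776$ place this point at

$$
\frac{\gamma\,\epsilon}{\gamma_bW}\approx0.2 . \tag{22}
$$

The slope of $\operatorname{Im}\chi_h$ at $\delta=0$ is proportional to $G+dG/dz$ at $z=\tilde\gamma$. This tends to $-\frac12$ for small $\tilde\gamma$ and is positive for large $\tilde\gamma$, so the Fano asymmetry reverses as well.

**Table I.** Height and width of the line of one doublet at high temperature.

| Environment | Pump | $\chi_h(0)$ | Width |
|---|---|---|---|
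| Isolated, $\xi=0$ | $h_d\ll\epsilon$ | $\beta h_d^2/(4\epsilon^2)$ | $\gamma$ |
| Isolated, $\xi=0$ | $h_d\gg\epsilon$ | $4\beta/\pi^2$ | $\gamma$ |
| Infinite, frozen | $h_d\ll\epsilon$ | $3\pi\beta P_0h_d^2/(32\epsilon)$ | $\gamma$ |
| Infinite, frozen | $h_d\gg\epsilon$ | $16\beta P_0h_d/(3\pi^2)$ | $\gamma$ |
| Infinite, $\Gamma\gg\gamma$ | $h_d\ll\epsilon$ | $-\pi\beta P_0h_d^2/(32\epsilon)$ | $\sim\Gamma$ |

## V. Four-wave mixing and experimental scales

The expansion that led to Eq. (6) also produces a signal at $2\omega_d-\omega_p$. Collecting the terms proportional to $e^{i\delta t}$ gives its amplitude per unit probe field,

$$
\chi_{\rm mix}(\delta)=\chi(\delta)^*-\chi_d . \tag{23}
$$

This relation holds for both finite clusters and the infinite magnet. It has no free parameter and survives any average over clusters. It implies that $|\chi_{\rm mix}|$ is even in $\delta$, in agreement with the symmetric signal of Ref. [6]. A phase-resolved measurement would test it fully.

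Equation (22) suggests a second test. A transverse field changes $\epsilon$ and can carry the doublets through the sign reversal.

We do not claim a quantitative account of the experiments at $x=0.045$, for three reasons.

First, the lattice constants and couplings of Ref. [7] give $W\approx4x$ K for a dimer, or about $0.18$ K. The expansion in $\beta$ is then uncontrolled at $150$ mK. It needs greater dilution or a higher temperature.

Second, only doublets with $|\xi|\lesssim\max(\epsilon,h_d)$ contribute. For $h_d\sim\epsilon$ this reduces the line to roughly $10^{-4}$ of their Curie susceptibility, far below the observed depth.

Third, $\operatorname{Im}\chi_h$ is odd in $\delta$. The symmetric absorption dip that Ref. [5] observes at $q=0$ is therefore absent in the limits treated here.

## VI. Conclusions

We have shown that quantum corrections to the Ising approximation produce a narrow line at the pump frequency without a resonant $\Lambda$-scheme. For weakly damped, nondegenerate clusters its shape is given by Eq. (6) at any pump amplitude. In the slowly driven thermal model its strength can reach $4/\pi^2$ of the Curie susceptibility.

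The line persists when a doublet is coupled to infinitely many dipolar spins. Equations (16) and (21) give its disorder-averaged shape, and the latter predicts that spectral diffusion reverses its sign.

The infinite-volume results treat one tunneling doublet, to first order in $\beta$. Exchange of excitations between tunneling clusters, nuclear spin dynamics and correlations of the background at low temperature are natural next steps.

## Appendix A: Rate equation for a finite cluster

On traceless Hermitian operators, the propagator of Eq. (3) is $e^{-\gamma(t-t')}$ times a quantum channel. Suppose a Hermitian, unit-trace $\tilde\rho(t)$ solves Eq. (3) up to a residual of trace norm at most $r$. After transients it then lies within $r/\gamma$ of the true state. We construct such a $\tilde\rho$ from $\rho_0=\sum_\alpha p_\alpha\Pi_\alpha$, where $p$ solves the rate equation (4).

**Limit (F).** The operator $\mathcal F=\omega_d\partial_\theta+i[H,\cdot\,]$ acts on periodic operator-valued functions of $\theta$. Its eigenvalues are $i(m\omega_d+\lambda_\alpha-\lambda_{\alpha'})$ with integer $m$, so its kernel is spanned by the $\Pi_\alpha$. The residual of $\rho_0$ is

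$$
X=\sum_\alpha\big[\dot p_\alpha\Pi_\alpha+p_\alpha(\dot a\,\partial_a+\dot\phi\,\partial_\theta)\Pi_\alpha\big]-\mathcal D\rho_0=O(\gamma).
$$

Since $\operatorname{Tr}\Pi_\alpha\partial\Pi_{\alpha'}=0$ for either derivative, $\langle\operatorname{Tr}\Pi_\alpha X\rangle=(\dot p-Rp)_\alpha=0$. We can therefore add the smooth, traceless correction $Z=-\mathcal F^{-1}X=O(\gamma)$. The remaining residual consists of slow derivatives of $Z$ and of $\mathcal DZ$, and is $O(\gamma^2)$. The error is $O(\gamma)$.

**Limit (S).** We use adiabatic iteration [15]. Set $C_{-1}=0$, let $\Pi^{(j)}_\alpha$ be the eigenprojectors of $H-C_{j-1}$, and define $C_j=i\sum_\alpha\dot\Pi^{(j)}_\alpha\Pi^{(j)}_\alpha$. Then $\dot\Pi_\alpha^{(j)}=-i[C_j,\Pi_\alpha^{(j)}]$, and hence

$$
\dot\Pi^{(j)}_\alpha+i[H,\Pi^{(j)}_\alpha]=i[C_{j-1}-C_j,\Pi^{(j)}_\alpha]. \tag{A1}
$$

Each time derivative costs a factor $\omega_d$, and the gaps stay open. By induction, $C_j-C_{j-1}=O(\omega_d^{j+1})$ and $\Pi^{(j)}_\alpha-\Pi_\alpha=O(\omega_d)$.

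Fix an integer $k\ge\nu$ and take $\tilde\rho=\sum_\alpha(p_\alpha+q_\alpha)\Pi^{(k)}_\alpha+Z$, with

$$
\omega_d\,\partial_\theta q_\alpha=\operatorname{Tr}\Pi_\alpha\mathcal D\rho_0-(Rp)_\alpha,\qquad
Z=-i\sum_{\alpha\ne\alpha'}\frac{\Pi_\alpha(\mathcal D\rho_0)\Pi_{\alpha'}}{E_\alpha-E_{\alpha'}} .
$$

The first equation has a periodic solution with zero mean, because its right side averages to zero. Thus $q=O(\gamma/\omega_d)$ and $Z=O(\gamma)$. These corrections cancel the diagonal and off-diagonal residuals of order $\gamma$, respectively. What remains is $O(\omega_d^{k+1}+\gamma\omega_d+\gamma^2/\omega_d)$, so the error is $O(\omega_d+\gamma/\omega_d)$.

## Appendix B: Slow dynamics in infinite volume

Norms in this appendix are root mean squares over $\eta$. The precession conserves the norm and $\mathcal K\ge0$, so Eq. (11) contracts at rate $\gamma$. We adapt the perturbed test function method [16].

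Equations (12) and (13) state that $P=E_0+f$ obeys $\dot P+\mathcal AP=b$, with $b=\langle\mathbf n\cdot(\gamma+\mathcal K)\mathbf B\rangle$. We have

$$
\mathcal A=\gamma+\mathcal K+\frac{\gamma_b}2\sum_j\langle1-\mathbf n\cdot(F_j\mathbf n)\rangle F_j . \tag{B1}
$$

Since $|\partial_\xi\mathbf n|\le1/\epsilon$ and $|\partial^2_\xi\mathbf n|\le C/\epsilon^2$, the last term and $\epsilon$ times its $a$-derivative have norm at most

$$
C\gamma_b\sum_j\min(1,V_j^2/\epsilon^2)\le C'\,\Gamma . \tag{B2}
$$

Call a function *local* if it depends on finitely many sites and is a trigonometric polynomial in $\theta$ and $\delta t$. The operator $\partial_t+\mathcal K$ has a basis of local eigenfunctions, and the last term of Eq. (B1) is bounded. For any $\tau>0$ we can therefore choose a local, $\theta$-independent $\tilde P$ that solves the equation for $P$ up to a defect of time-averaged norm $\gamma\tau$. Then $\tilde P$ lies within $\tau$ of the periodic solution $P$. This choice does not depend on $\omega_d$.

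We also need that $\mathcal K$ maps $g(\xi)$ times a local function to a function of norm at most $C\gamma_b\max_{m\le2}\|\partial_\xi^mg\|_\infty$. This follows from Taylor's theorem, which gives $\mathcal Kg=\gamma_b\,\xi\,\partial_\xi g+O(\gamma_b\|\partial_\xi^2g\|_\infty\sum_jV_j^2)$.

The iteration (A1) now reads $\mathbf B_0=\mathbf B$, $\mathbf n_j=\mathbf B_j/|\mathbf B_j|$ and $\mathbf B_{j+1}=\mathbf B+\frac12\mathbf n_j\times\dot{\mathbf n}_j$. It gives

$$
\dot{\mathbf n}_k+2\mathbf B\times\mathbf n_k=2(\mathbf B_{k+1}-\mathbf B_k)\times\mathbf n_k=O(\omega_d^{k+1}),\qquad \mathbf n_k-\mathbf n=O(\omega_d).
$$

Because $E\ge\epsilon$, these estimates are uniform in $\xi$ and also hold for the $\xi$-derivatives.

The residual of $\tilde P\mathbf n_k$ in Eq. (11) is thus $\mathbf r+O(\omega_d^{k+1}+\gamma\omega_d)$, where

$$
\mathbf r=\mathbf n\,\partial_t\tilde P+(\gamma+\mathcal K)(\tilde P\mathbf n-\mathbf B).
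$$

The function $\mathbf r/\gamma$ is continuous in $\theta$ and $\delta t$ and independent of $\omega_d$. The average $\langle\mathbf n\cdot\mathbf r\rangle$ is the defect of $\tilde P$.

Approximate $\mathbf r$ by a local $\tilde{\mathbf r}$, and $\mathbf n\cdot\mathbf r-\langle\mathbf n\cdot\mathbf r\rangle$ by a local $\tilde q$ with zero $\theta$-average, both within $\gamma\tau$. Set

$$
\tilde{\mathbf Y}=(\tilde P+Q)\,\mathbf n_k+\frac{\mathbf n\times\tilde{\mathbf r}}{2E},\qquad \omega_d\,\partial_\theta Q=-\tilde q .
$$

The precession of the last term cancels the transverse part of $\tilde{\mathbf r}$, and $Q$ cancels the oscillating longitudinal part. For $k\ge\nu$, the residual has time-averaged norm at most $C\gamma\tau+C_\tau\gamma(\omega_d+\gamma/\omega_d)$.

By contraction, $\mathbf Y-P\mathbf n$ has time-averaged norm at most $C\tau+o(1)$ as $\omega_d\to0$. Since $\tau$ is arbitrary, Eq. (12) follows.

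## Appendix C: Self-averaging of the dipolar noise

Write $g_\epsilon=g(\xi/\epsilon)$ and $\|X\|_\epsilon^2=\overline{|X|^2}/(P_0\epsilon)$. We show that for every $g$ in the Sobolev space $H^1(\mathbb R)$,

$$
\big\|\Gamma^{-1}\mathcal Kg_\epsilon-(|\partial_v|g)_\epsilon\big\|_\epsilon\to0\qquad(\epsilon\to0). \tag{C1}
$$

Let $\varphi(\kappa)=\prod_j(1-x+x\cos\kappa V_j)$ be the characteristic function of $\xi$. Let $\varphi_j$ and $\varphi_{jl}$ be the same product without the indicated sites.

Factors with $|\kappa V_j|\le1$ are at most $e^{-x\kappa^2V_j^2/3}$. Equation (10) therefore bounds all these products by $Ce^{-c|\kappa|}$. Hence $\xi$ has a bounded continuous density, and $P_0=\int\varphi\,d\kappa/2\pi>0$. It follows that $\|g_\epsilon\|_\epsilon\le C\|g\|_2$ and $\|g_\epsilon\|_\epsilon\to\|g\|_2$.

Set $\kappa=q-q'$ and $d_j=2x\sin(qV_j)\sin(q'V_j)$. Independence of the sites gives

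$$
\overline{e^{-iq'\xi}\,\mathcal Ke^{iq\xi}}=\frac{\gamma_b}2\sum_jd_j\varphi_j(\kappa), \tag{C2}
$$

$$
\overline{(\mathcal Ke^{-iq'\xi})(\mathcal Ke^{iq\xi})}=\frac{\gamma_b^2}4\Big[\sum_{j\ne l}d_jd_l\,\varphi_{jl}(\kappa)+2\sum_jd_j\varphi_j(\kappa)\Big]. \tag{C3}
$$

Equation (10) and $\int_0^\infty(1-\cos y)y^{-2}dy=\pi/2$ imply $x\sum_j(1-\cos qV_j)\simeq W|q|$ at large $|q|$. This sum is at most $C|q|$ for all $q$.

Put $q=k/\epsilon$ and $q'=k'/\epsilon$, with $k'=k-\epsilon\kappa$. Since $d_j=x[\cos\kappa V_j-\cos(q+q')V_j]$, we have at fixed $k$ and $\kappa$

$$
\frac{\gamma_b}{2\Gamma}\sum_jd_j\to|k|,\qquad \frac{\gamma_b}{2\Gamma}\sum_j|d_j|\le C(|k|+|k'|).
$$

Any finite set of sites contributes $O(\epsilon)$ to these sums, and $\varphi_j,\varphi_{jl}\to\varphi$ for distant sites. The terms with $j=l$ are of order $\epsilon/W$. Therefore Eq. (C2) divided by $\Gamma$ tends to $|k|\varphi(\kappa)$, and Eq. (C3) divided by $\Gamma^2$ tends to $k^2\varphi(\kappa)$. Both are bounded by $C(1+|k|+|k'|)^2e^{-c|\kappa|}$.

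Now insert the Fourier representation of a Schwartz function $g$ and use $dk'=\epsilon\,d\kappa$. By dominated convergence, the squared norms of both terms in Eq. (C1), and their scalar product, all tend to $\int k^2|\hat g|^2dk/2\pi$. This proves Eq. (C1) for such $g$. The same bound and the Cauchy–Schwarz inequality give $\|\Gamma^{-1}\mathcal Kg_\epsilon\|_\epsilon\le C\|g\|_{H^1}$, which extends the result to $H^1$.

It remains to pass to the limit in Eq. (14). Let $\mathcal A_\infty$ be $\mathcal A/\Gamma$ after the replacement (15). It differs from $\tilde\gamma+|\partial_v|$ by the integral operator with kernel

$$
\frac{\langle1-\mathbf n(v)\cdot\mathbf n(v')\rangle}{\pi(v-v')^2}.
$$

This kernel and its $\tilde a$-derivative are bounded by $C\min(1,|v-v'|^{-2})$. Hence $\mathcal A_\infty\ge\tilde\gamma$ is self-adjoint on $H^1$.

If $(\mathcal A_\infty-i\tilde\delta)f=g$, then $\mathbf nf\in H^1$, and Eq. (C1) gives $\|\Gamma^{-1}(\mathcal A-i\delta)f_\epsilon-g_\epsilon\|_\epsilon\to0$. Since $\|\Gamma(\mathcal A-i\delta)^{-1}\|\le1/\tilde\gamma$, the resolvents converge.

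Equation (C1) likewise gives convergence of $\partial_a\mathcal A$ on $H^1$, and Eq. (B2) bounds this operator uniformly. Finally, $\mathbf w$ and $\partial_h\mathbf w$ are smooth and decay as $1/|v|$, so they lie in $H^1$, and $s$ and $\partial_as$ converge. Every factor in Eq. (14) thus converges, which establishes Eq. (15).
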